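\documentclass[12pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\title{Continuous and discrete spectra of the Dirichlet fractional Laplacian in arbitrary multi-tubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} We study the restricted Dirichlet fractional Laplacian $(-\Delta)^s$ in a subset of $\R^n$ with finitely many cylindrical outlets, whose directions and bounded cross-sections are arbitrary. We find the essential spectrum, exclude the singular continuous spectrum and prove asymptotic completeness. The discrete spectrum is shown to be finite unless $n=2$ and $s<\frac12$. In the remaining case it is infinite if and only if an explicit matrix built from the angles between the outlets has a negative eigenvalue, and we compute its counting function up to a bounded remainder.

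\medskip

\noindent{\bf AMS classification codes:} Primary: 35R11, Secondary: 35P20, 35P25, 81Q10.

\section{Introduction}

For a non-local operator in a branched waveguide, different branches interact at arbitrarily large distances. Our aim is to find out what this interaction does to the spectrum.

Let $s\in(0,1)$, and let $\Omega\subset\R^n$ be open. The \textbf{restricted} Dirichlet fractional Laplacian $\A^\Omega$ is the self-adjoint operator in $L_2(\Omega)$ generated by the form
\begin{equation}\label{form}
a[u]=\int\limits_{\R^n}|\xi|^{2s}|\widehat u(\xi)|^2\,d\xi
=\frac{c_{n,s}}2\iint\limits_{\R^n\times\R^n}\frac{|u(x)-u(y)|^2}{|x-y|^{n+2s}}\,dxdy,
\end{equation}
where $\widehat u$ is the unitary Fourier transform and $c_{n,s}=\frac{4^s\Gamma(n/2+s)}{\pi^{n/2}|\Gamma(-s)|}$. The form is considered on the space\footnote{If $\partial\Omega$ has measure zero, the condition on $u$ is equivalent to $\supp u\subset\overline\Omega$. No regularity of the boundary is used below.}
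$$
\widetilde H^s(\Omega)=\{u\in H^s(\R^n)\colon u=0\ \text{a.e. outside}\ \Omega\}.
$$
For $s=\frac12$ this operator describes a confined massless relativistic particle. For every $s$, the operator $-\A^\Omega$ generates the symmetric stable process killed on leaving $\Omega$.

We call $\Omega\subset\R^n$, $n\ge2$, a \textbf{multi-tube} if outside some ball it coincides with a finite non-empty union of semi-infinite cylinders with bounded open cross-sections. The conventional Dirichlet Laplacian in such sets is well understood, see, e.g., \cite{EK,DLR}. Its continuous spectrum is a ray starting at the least eigenvalue of the cross-sections, and only finitely many eigenvalues lie below this ray.

The non-local problem was first treated by Bakharev and Nazarov \cite{BN}. They proved that the essential spectrum of $\A^\Omega$ is also a ray starting at the least cross-sectional eigenvalue, provided that the cross-sections are connected and no two outlets are co-directional. They also showed that a local widening of a straight tube creates an eigenvalue. Bakharev and Matveenko established the existence of eigenvalues in all V-shaped waveguides \cite{BM1} and in a class of bent strips \cite{BM2}. A related mixed operator in a half-cylinder is studied in \cite{INNT}. As far as we know, the essential spectrum for co-directional outlets, the type of the continuous spectrum, and the finiteness of the discrete spectrum have remained undetermined. An obstacle to counting eigenvalues, pointed out in \cite{BM1}, is the lack of Dirichlet--Neumann bracketing. Here we settle these three questions for all multi-tubes and all $n$ and $s$.

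\medskip

The paper is organized as follows. Section \ref{s:loc} contains two localization lemmas. In Section \ref{s:straight} we obtain the required estimates in a straight tube.

Section \ref{s:cont} deals with the continuous spectrum (Theorem \ref{T:cont}). Co-directional outlets have to be regarded as a single outlet with a disconnected cross-section, and the threshold of such an outlet is strictly lower than the thresholds of its parts. With this convention the theorem of \cite{BN} holds in every multi-tube. Moreover, there is no singular continuous spectrum, and the wave operators are complete.

In Section \ref{s:fin} we prove that the discrete spectrum is finite if $n\ge3$ or $s\ge\frac12$ (Theorem \ref{T:fin}).

Section \ref{s:plane} is devoted to the case $n=2$, $s<\frac12$, where the answer differs from the local one. By Theorem \ref{T:log}, the number of eigenvalues lying more than $\varepsilon$ below the threshold equals
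$$
\frac{\Theta}{\pi(1+2s)}\,\log\frac1\varepsilon+O(1),\qquad\varepsilon\to+0.
$$
The explicit coefficient $\Theta\ge0$ depends only on $s$ and on the directions of the outlets that produce the threshold. For instance, a V-shaped strip has \textbf{infinitely many} eigenvalues exactly when its opening is less than a critical angle $\theta_*(s)\in(0,\pi)$. For $s=\frac14$ this includes the L-shaped strip. The phenomenon is akin to the Efimov effect for three particles \cite{Ef,Ya}. The idea of counting eigenvalues through a convolution operator in the logarithmic variable comes from Sobolev's work \cite{So} on that effect.

\medskip

By $C$ and $c$ we denote positive constants whose values are unimportant. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\B_R=\{|x|<R\}$. The symbol $\|\cdot\|$ stands for an $L_2$-norm or an operator norm, and $X(D)$ is the Fourier multiplier with symbol $X$. The index $\ind\mathfrak q$ of a quadratic form is the supremum of dimensions of subspaces on which it is negative definite. We often use the following rule: if $S$ is linear and $\mathfrak q_1[Su]\le\mathfrak q_2[u]$ on a subspace of codimension $k$, then $\ind\mathfrak q_2\le\ind\mathfrak q_1+k$.

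\section{Localization formulae}\label{s:loc}

Let $\Omega$ be a multi-tube. We join all cylinders having the same direction. This gives \textbf{distinct} unit vectors $e_1,\dots,e_N$ and non-empty bounded open sets $\omega_j\subset e_j^\perp$, possibly disconnected, such that outside a ball $\Omega$ is the disjoint union of the \textbf{outlets}
$$
\mathcal Q_j=Q_j\cap\{z>0\},\qquad Q_j=\{x'+ze_j\colon x'\in\omega_j,\ z\in\R\}.
$$
The decay of the interaction between outlets is measured by the exponent
$$
\alpha=n-1+2s>1.
$$

Multiplying a radial cutoff function by angular ones, we construct smooth functions $\eta_j\colon\R^n\to[0,1]$, $1\le j\le N$, with disjoint supports and bounded derivatives, such that
$$
\Omega\cap\supp\eta_j=Q_j\cap\supp\eta_j\subset Q_j\cap\{z\ge1\}
$$
and $\eta_j=1$ on $\mathcal Q_j$ outside a ball. Put
$$
\chi_j=\sin\frac{\pi\eta_j}2,\qquad\chi_0=\cos\frac{\pi(\eta_1+\dots+\eta_N)}2,\qquad\text{so that}\quad\sum_{j=0}^N\chi_j^2=1.
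$$
For $j\ge1$, multiplication by $\chi_j$ maps $\widetilde H^s(\Omega)$ to $\widetilde H^s(Q_j)$ and vice versa.

We fix $R>1$ so large that outside $\B_R$ the set $\Omega$ is the union of the outlets, and $\chi_j=1$ on $\mathcal Q_j\setminus\B_R$. Set $Q_0=\varnothing$. Enlarging $R$, we have for $0\le j\le N$ and $x,y\in\Omega\cup Q_j$
\begin{equation}\label{sep}
\max\{|x|,|y|\}\ge R,\quad\chi_j(x)\ne\chi_j(y)\quad\Longrightarrow\quad|x-y|\ge c(\langle x\rangle+\langle y\rangle).
\end{equation}
Indeed, either one of two such points lies in a fixed ball, or they lie in semi-tubes with different directions.

By Hilbert's inequality, the kernel $(z+\tilde z)^{-1}$ defines a bounded operator in $L_2(\R_+)$. Hence, for $u,v$ supported in a fixed finite union of tubes and for $p,q\ge0$,
\begin{equation}\label{hilb}
\iint\frac{|u(x)|\,|v(y)|\,dxdy}{(\langle x\rangle+\langle y\rangle)^{1+p+q}}\le C\|\langle x\rangle^{-p}u\|\,\|\langle x\rangle^{-q}v\|.
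\end{equation}

The identity in the next lemma is the well-known localization formula, see \cite{LY,FLS}.

\begin{lemma}\label{L:ims}
For $u\in\widetilde H^s(\Omega)$ we have
\begin{equation}\label{ims}
a[u]=\sum_{j=0}^Na[\chi_ju]-(Lu,u),
\end{equation}
where $L$ is the integral operator in $L_2(\Omega)$ with the kernel
$$
L(x,y)=\frac{c_{n,s}}2\sum_{j=0}^N\frac{(\chi_j(x)-\chi_j(y))^2}{|x-y|^{1+\alpha}}.
$$
This operator is compact, and $\|Lu\|\le C\|\langle x\rangle^{-\alpha}u\|$ for $u\in L_2(\Omega)$.
\end{lemma}

\begin{proof}
Formula \eqref{ims} follows by expanding the squares in \eqref{form}. On $\B_R\times\B_R$ the kernel is $O(|x-y|^{2-2s-n})$, so this part of $L$ is compact and obeys the required bound. On the rest of $\Omega\times\Omega$ the kernel is $O((\langle x\rangle+\langle y\rangle)^{-1-\alpha})$ by \eqref{sep}. This part is a Hilbert--Schmidt operator, and \eqref{hilb} gives the bound.
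\end{proof}

\begin{lemma}\label{L:comm}
Let $j\ge1$ and $v\in\Dom\A^{Q_j}$. Then $\chi_jv\in\Dom\A^\Omega$ and $\A^\Omega\chi_jv=\chi_j\A^{Q_j}v+V_jv$. Here $V_j\colon\widetilde H^s(Q_j)\to L_2(\Omega)$ is a compact operator, and
\begin{equation}\label{V}
\|V_jv\|\le C\|v;H^s\|^{s}\,\|v;L_2(\B_{2R})\|^{1-s}+C\|\langle x\rangle^{-\alpha}v\|.
\end{equation}
\end{lemma}

\begin{proof}
For $v\in H^s(\R^n)$ put
$$
V_jv(x)=c_{n,s}\ {\rm p.v.}\!\int\frac{(\chi_j(x)-\chi_j(y))\,v(y)}{|x-y|^{n+2s}}\,dy.
$$
Write $v(y)=v(x)+(v(y)-v(x))$. The first summand gives $v$ times the bounded function $(-\Delta)^s\chi_j$. The number $r=s^2$ satisfies $0<4s-2r<2$. So, by the Cauchy--Schwarz inequality, the contribution of the second summand is at most
$$
C\Big(\int\frac{|v(x)-v(y)|^2}{|x-y|^{n+2r}}\,dy\Big)^{1/2}.
$$
Thus the principal value exists in $L_2$, and $\|V_jv\|\le C\|v;H^r\|\le C\|v;H^s\|^s\|v\|^{1-s}$. Formula \eqref{form} gives
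$$
a[\chi_jv,u]-a[v,\chi_ju]=(V_jv,u),\qquad u,v\in H^s(\R^n).
$$
Taking here $u\in\widetilde H^s(\Omega)$ and restricting $V_jv$ to $\Omega$, we get the first assertion.

Let $\zeta\in C_0^\infty(\B_{2R})$ be equal to one on $\B_R$. We apply the above bound to $\zeta v$, and \eqref{sep}, \eqref{hilb} to $(1-\zeta)v$. This yields \eqref{V}. By the Rellich theorem, the right-hand side of \eqref{V} tends to zero along every weakly null sequence in $\widetilde H^s(Q_j)$, so $V_j$ is compact.
\end{proof}

\section{Estimates in a straight tube}\label{s:straight}

Let $Q=\omega\times\R$, where $\omega\subset\R^{n-1}$ is a non-empty bounded open set. The operator $\A^\omega$ has compact resolvent. We denote its eigenvalues by $\lambda_1(\omega)\le\lambda_2(\omega)\le\dots$ The following standard fact does not require connectedness.

\begin{lemma}\label{L:ground}
The eigenvalue $\lambda_1(\omega)$ is simple and has a normalized eigenfunction $\varphi\ge0$. If $\omega$ is the union of disjoint non-empty open sets $\omega'$ and $\omega''$, then $\lambda_1(\omega)<\lambda_1(\omega')$.
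\end{lemma}

\begin{proof}
By \eqref{form}, $a[|v|]<a[v]$ if a real function $v$ changes sign. So every real first eigenfunction has constant sign. In particular, none has zero integral, and the eigenspace is one-dimensional. Let $\varphi'$, $\varphi''$ be the non-negative first eigenfunctions in $\omega'$, $\omega''$. Then $(\varphi',\varphi'')=0$, while $a[\varphi',\varphi'']<0$ by \eqref{form}. Hence $\varphi'$ is not an eigenfunction of $\A^\omega$ and cannot minimize the Rayleigh quotient in $\omega$.
\end{proof}

The Fourier transform $z\mapsto\kappa$ turns $\A^Q$ into the direct integral of the operators $\A^\omega+B(\kappa)$, $\kappa\in\R$, where
$$
(B(\kappa)v,v)=\int\limits_{\R^{n-1}}\big((|\xi'|^2+\kappa^2)^s-|\xi'|^{2s}\big)|\widehat v(\xi')|^2\,d\xi',\qquad0\le B(\kappa)\le|\kappa|^{2s}.
$$
These are the fractional Helmholtz operators used in \cite{BN}. The bounded operator $B(\kappa)$ is even in $\kappa$ and analytic for $\kappa>0$. A self-adjoint analytic family with constant domain and compact resolvent has a complete orthonormal system of analytic eigenvectors with analytic eigenvalues \cite[Theorem VII.3.9]{Ka}. We denote them by $\Phi_k(\kappa)$ and $E_k(\kappa)$, $\kappa>0$. Then
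$$
E_k'(\kappa)=2s\kappa\int(|\xi'|^2+\kappa^2)^{s-1}|\widehat{\Phi_k(\kappa)}|^2\,d\xi'\in(0,2s\kappa^{2s-1}],\qquad E_k(\kappa)\ge\kappa^{2s}.
$$
Thus $0\le E_k(\kappa)-E_k(+0)\le\kappa^{2s}$. By the max-min principle, after renumbering we have $E_k(+0)=\lambda_k(\omega)$, and $E_k$ is a diffeomorphism of $\R_+$ onto $(\lambda_k(\omega),\infty)$.

Let $P_\pm$ be the Fourier multiplier $\one_{\pm\kappa>0}$. We have shown that the part of $\A^Q$ in $\Ran P_\pm$ is unitarily equivalent to multiplication by the independent variable in $\bigoplus_kL_2(\lambda_k(\omega),\infty)$.

\begin{lemma}\label{L:prop}
Let $\phi\in C_0^\infty(\R\setminus\sigma(\A^\omega))$. There is $c>0$ such that for all $l\in\R$ and $p>0$
\begin{equation}\label{prop}
\big\|\one_{z<l+c|t|}\,e^{-it\A^Q}\phi(\A^Q)P_\pm\one_{z>l}\big\|\le C(\phi,p)\langle t\rangle^{-p},\qquad\pm t\ge0.
\end{equation}
Further, for every $v\in\Ran P_\pm$ and $l\in\R$,
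\begin{equation}\label{escape}
\lim_{t\to\pm\infty}\|\one_{z<l}\,e^{-it\A^Q}v\|=0,\qquad\lim_{t\to\mp\infty}\|\one_{z>l}\,e^{-it\A^Q}v\|=0.
\end{equation}
\end{lemma}

\begin{proof}
The operator $e^{-it\A^Q}\phi(\A^Q)P_\pm$ is the convolution in $z$ with the operator-valued kernel
$$
\frac1{2\pi}\sum_k\int\limits_0^\infty e^{i(\pm z\kappa-tE_k(\kappa))}\phi(E_k(\kappa))\,(\,\cdot\,,\Phi_k(\kappa))\Phi_k(\kappa)\,d\kappa.
$$
The sum is finite, the amplitudes are smooth and compactly supported in $\R_+$, and $E_k'\ge2c$ on their supports for some $c>0$. For $\pm t\ge0$ and $z\le c|t|$, the derivative of the phase has modulus $|t|E_k'-z\ge c_1(|z|+|t|)$. Repeated integration by parts bounds the kernel by $C(1+|z|+|t|)^{-p-1}$ in this region, and the Young inequality gives \eqref{prop}.

The vectors $\phi(\A^Q)P_\pm\one_{z>l}v$ with arbitrary $\phi,l,v$ are dense in $\Ran P_\pm$. This gives the first relation in \eqref{escape}. The second follows by the reflection $z\mapsto-z$, which interchanges $P_+$ and $P_-$.
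\end{proof}

Next we estimate the form near the bottom of the spectrum. Put
$$
b(\kappa)=(B(\kappa)\varphi,\varphi),\qquad d=c_{n,s}^{1/2}\int\limits_\omega\varphi\,dx'>0.
$$
The inequality $\alpha<2$ means that $n=2$ and $s<\frac12$. In this case we also put
$$
c_*=c_{1,\alpha/2}=\pi^{-1}\Gamma(2+2s)\cos\pi s,\qquad\delta=\min\{2s,1-2s\}.
$$
For an interval $\omega$, the three regimes in the next lemma are known from the study of thin rectangles by Dyda and Kulczycki \cite{DK}. The leading term of the first band function in that case was found by Chen \cite{Ch}. We need a one-sided version with a remainder.

\begin{lemma}\label{L:bottom}
For $u\in\widetilde H^s(Q)$ let $f(z)=\int_\omega u(x',z)\varphi(x')\,dx'$ and $v=u-\varphi f$. Then $f\in H^s(\R)$ and
\begin{equation}\label{bottom}
a[u]-\lambda_1(\omega)\|u\|^2\ge\int\limits_\R\beta(\kappa)|\widehat f(\kappa)|^2\,d\kappa+\gamma\|v\|^2,
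\end{equation}
where $\gamma>0$ and the function $\beta$ do not depend on $u$, and
\begin{itemize}
\item[\rm(a)] $\beta(\kappa)\ge c\min\{\kappa^2,|\kappa|^{2s}\}$;
\item[\rm(b)] if $\alpha=2$, then $\beta(\kappa)/\kappa^2\to\infty$ as $\kappa\to0$;
\item[\rm(c)] if $\alpha<2$, then $b(\kappa)\le c_*^{-1}d^2|\kappa|^\alpha\le\beta(\kappa)\big(1+C|\kappa|^\delta+C|\kappa|\big)$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $2\gamma=\lambda_2(\omega)-\lambda_1(\omega)$. Denote by $u_\kappa=\varphi\widehat f(\kappa)+v_\kappa$ the Fourier transform of $u$ in $z$. Since $|\widehat f(\kappa)|\le\|u_\kappa\|$, we have $f\in H^s(\R)$. The left-hand side of \eqref{bottom} is the integral over $\kappa$ of a quantity which is not less than each of the expressions
$$
(B(\kappa)u_\kappa,u_\kappa)+2\gamma\|v_\kappa\|^2,\qquad(|\kappa|^{2s}-\lambda_1(\omega))\big(|\widehat f(\kappa)|^2+\|v_\kappa\|^2\big).
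$$
Moreover,
\begin{multline*}
b(\kappa)|\widehat f(\kappa)|^2\le\big(\|B(\kappa)^{1/2}u_\kappa\|+|\kappa|^s\|v_\kappa\|\big)^2\\
\le(1+\gamma^{-1}|\kappa|^{2s})\big((B(\kappa)u_\kappa,u_\kappa)+\gamma\|v_\kappa\|^2\big).
\end{multline*}
So \eqref{bottom} holds with $\beta(\kappa)=\frac12|\kappa|^{2s}$ for $|\kappa|^{2s}\ge2(\lambda_1(\omega)+\gamma)$ and with $\beta(\kappa)=b(\kappa)/(1+\gamma^{-1}|\kappa|^{2s})$ for other $\kappa$.

By concavity,
$$
b(\kappa)\ge s\kappa^2\int(|\xi'|^2+\kappa^2)^{s-1}|\widehat\varphi(\xi')|^2\,d\xi'.
$$
This gives (a). It also gives (b), because $\alpha=2$ means $n=2$, $s=\frac12$, and $\widehat\varphi(0)\ne0$.

Let $\alpha<2$. Since $\varphi\ge0$, the smooth even function $|\widehat\varphi|^2$ satisfies
$$
0\le|\widehat\varphi(0)|^2-|\widehat\varphi(\xi)|^2\le C\min\{\xi^2,1\}.
$$
Further, $(\xi^2+\kappa^2)^s-|\xi|^{2s}\le s\kappa^2|\xi|^{2s-2}$, and
$$
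\int\limits_\R\big((\xi^2+\kappa^2)^s-|\xi|^{2s}\big)\,d\xi=\frac{\sqrt\pi\,\Gamma(-s-\frac12)}{\Gamma(-s)}\,|\kappa|^\alpha=\frac{2\pi c_{2,s}}{c_*}\,|\kappa|^\alpha.
$$
Hence $0\le c_*^{-1}d^2|\kappa|^\alpha-b(\kappa)\le C\kappa^2$. This proves the first inequality in (c), and the second one for small $|\kappa|$. For other $\kappa$ the second inequality follows from (a).
\end{proof}

\section{Continuous spectrum in a multi-tube}\label{s:cont}

We introduce the set of thresholds and its least element,
$$
\mathcal T=\bigcup_{j=1}^N\sigma(\A^{\omega_j}),\qquad\Lambda=\min_j\lambda_1(\omega_j).
$$
We compare $H=\A^\Omega$ with $H_0=\bigoplus_{j=1}^N\A^{Q_j}$ by means of the identification operator $J(v_1,\dots,v_N)=\sum_j\chi_jv_j$. The operators $P_\pm$ and $\one_{z>l}$ act in $\bigoplus_jL_2(Q_j)$ componentwise.

\begin{theorem}\label{T:cont}
Let $\Omega$ be an arbitrary multi-tube and $s\in(0,1)$. Then
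\begin{itemize}
\item[\rm1.] $\sigma_{ess}(\A^\Omega)=\sigma_{ac}(\A^\Omega)=[\Lambda,+\infty)$.
\item[\rm2.] The singular continuous spectrum of $\A^\Omega$ is empty. A compact subset of $\R\setminus\mathcal T$ contains finitely many eigenvalues, counted with multiplicity.
\item[\rm3.] The strong limits $W_\pm=\lim_{t\to\pm\infty}e^{itH}Je^{-itH_0}P_\pm$ exist and map $\Ran P_\pm$ isometrically onto the absolutely continuous subspace of $\A^\Omega$. Thus the multiplicity of the absolutely continuous spectrum at $\lambda\notin\mathcal T$ equals $\#\{(j,k)\colon\lambda_k(\omega_j)<\lambda\}$.
\end{itemize}
\end{theorem}

\begin{proof}
We use the method of Enss \cite{En}. By Lemma \ref{L:comm}, $HJ-JH_0=V$ on $\Dom H_0$, where $Vv=\sum_jV_jv_j$, and $V(H_0+1)^{-1}$ is compact. Hence $\phi(H)J-J\phi(H_0)$ is compact for $\phi(\lambda)=(\lambda+1)^{-1}$. By the Stone--Weierstrass theorem, this extends to all continuous $\phi$ vanishing at infinity.

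From now on, $\phi\in C_0^\infty(\R\setminus\mathcal T)$ is real. We have $JJ^*=1-\chi_0^2$, and $\phi(H)\chi_0^2$ is compact by the Rellich theorem. Therefore
\begin{equation}\label{comp}
\phi(H)-J\phi(H_0)J^*\quad\text{is compact.}
\end{equation}

Put $G_\pm=\phi(H_0)P_\pm\one_{z>l}$. The operator $Ve^{-itH_0}G_\pm$ is compact and norm continuous in $t$. The operators $e^{-itH_0}\phi(H_0)\colon L_2\to H^s$ are bounded uniformly in $t$, so \eqref{V} and \eqref{prop} give
$$
\|Ve^{-itH_0}G_\pm\|\le C(\phi,l)\langle t\rangle^{-\alpha},\qquad\pm t\ge0.
$$
Since $\alpha>1$, the limit $W_\pm$ exists on $\Ran G_\pm$, and the operator
\begin{equation}\label{cook}
(W_\pm-J)G_\pm=i\int\limits_0^{\pm\infty}e^{itH}Ve^{-itH_0}G_\pm\,dt
\end{equation}
is compact. By density, $W_\pm$ exists on the whole space. It is isometric on $\Ran P_\pm$ by \eqref{escape}, because $J$ is isometric on functions supported in $\{z\ge R\}$. It intertwines $H_0$ and $H$, so its range lies in the absolutely continuous subspace $\mathcal H_{ac}$ of $H$.

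Since $J^*=\one_{z>0}J^*$ and $P_++P_-=1$, relations \eqref{comp} and \eqref{cook} yield
\begin{equation}\label{enss}
\phi(H)=W_+\phi(H_0)J^*+W_-\phi(H_0)J^*+\mathcal K
\end{equation}
with compact $\mathcal K$. We multiply \eqref{enss} from the left by the projection onto $\mathcal H_{ac}^\perp$ and see that $\phi(H)$ is compact on $\mathcal H_{ac}^\perp$. Thus the essential spectrum of $H$ in this subspace lies in the countable set $\mathcal T$. This proves assertion 2.

Let $u\in\mathcal H_{ac}$ be orthogonal to $\Ran W_+$. Then $u_t=e^{-itH}u$ is also orthogonal to $\Ran W_+$, and it tends weakly to zero. By \eqref{enss},
$$
(\phi(H)u,u)=(\phi(H)u_t,u_t)=\big(u_t,\,J\one_{z>0}\,e^{-itH_0}\phi(H_0)W_-^*u\big)+o(1),\qquad t\to+\infty.
$$
Since $W_-^*u\in\Ran P_-$, the right-hand side tends to zero by \eqref{escape}. So the spectral measure of $u$ is concentrated on $\mathcal T$, and $u=0$. Hence $\Ran W_+=\mathcal H_{ac}$, and the same argument applies to $W_-$.

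The spectral representation of $H_0$ found in Section \ref{s:straight} now gives assertion 3. Assertion 1 follows, since $\mathcal T\subset[\Lambda,+\infty)$.
\end{proof}

\begin{corollary}
Suppose that outside a ball $\Omega$ is a finite disjoint union of semi-tubes congruent to $\omega\times\R_+$. Then $\sigma_{ess}(\A^\Omega)=[\lambda_1(\omega),+\infty)$ if and only if no two of them are co-directional.
\end{corollary}

Indeed, if two of them are co-directional, then $\Lambda<\lambda_1(\omega)$ by Lemma \ref{L:ground}. The ``if'' part is the theorem of \cite{BN}.

\section{Finiteness of the discrete spectrum}\label{s:fin}

We call the outlet $\mathcal Q_j$ \textbf{leading} if $\lambda_1(\omega_j)=\Lambda$. Let the leading outlets have the numbers $1,\dots,m$. The objects of Section \ref{s:straight} related to $\omega_j$ are marked by the index $j$, and $\mathsf d=\diag(d_1,\dots,d_m)$.

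For $\varepsilon>0$ let $\mathcal N(\varepsilon)$ be the number of eigenvalues of $\A^\Omega$ below $\Lambda-\varepsilon$, counted with multiplicity. It is the index of the form $a[u]-(\Lambda-\varepsilon)\|u\|^2$ on $\widetilde H^s(\Omega)$. We first reduce its computation to a one-dimensional problem. On the space
$$
\mathcal D=\{f\in H^s(\R;\mathbb C^m)\colon f=0\ \text{on}\ (-\infty,1)\}
$$
we consider the Hermitian form
$$
K[f,g]=\sum_{i\ne j}\ \iint\limits_{\R_+\times\R_+}\frac{f_i(z)\overline{g_j(\tilde z)}}{|ze_i-\tilde ze_j|^{1+\alpha}}\,dzd\tilde z,\qquad K[f]=K[f,f].
$$
Since $|ze_i-\tilde ze_j|\ge c(z+\tilde z)$, Hilbert's inequality gives
\begin{equation}\label{K}
|K[f,g]|\le C\|z^{-p}f\|\,\|z^{-q}g\|,\qquad p,q\ge0,\quad p+q=\alpha.
\end{equation}
We define $\mathfrak q_\varepsilon^+$ on $C_0^\infty((R,\infty);\mathbb C^m)$ and $\mathfrak q_\varepsilon^-$ on $\mathcal D$ by
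\begin{align*}
\mathfrak q_\varepsilon^+[f]&=\sum_{j=1}^m\int b_j|\widehat f_j|^2\,d\kappa-K[\mathsf df]+C_0\|z^{-\frac{\alpha+1}2}f\|^2+\varepsilon\|f\|^2,\\
\mathfrak q_\varepsilon^-[f]&=\sum_{j=1}^m\int\beta_j|\widehat f_j|^2\,d\kappa-K[\mathsf df]-C_0\|z^{-\frac{\alpha+1}2}f\|^2+\varepsilon\|f\|^2.
\end{align*}
The next lemma serves as a substitute for bracketing.

\begin{lemma}\label{L:red}
There are constants $C_0$ and $C$ such that for all $\varepsilon>0$
$$
\ind\mathfrak q_\varepsilon^+\le\mathcal N(\varepsilon)\le\ind\mathfrak q_\varepsilon^-+C.
$$
\end{lemma}

\begin{proof}
For $f\in\mathcal D$ put $F=\sum_{j=1}^m\chi_j\varphi_jf_j$, where $\varphi_jf_j$ is the function $\varphi_j(x')f_j(z)$ on $Q_j$. We claim that
\begin{equation}\label{LK}
\|LF\|^2+\big|(LF,F)-K[\mathsf df]\big|\le C\|z^{-\frac{\alpha+1}2}f\|^2.
\end{equation}
For the first term this follows from Lemma \ref{L:ims}, since $\alpha>\frac{\alpha+1}2$. For the second one we split $f$ into $f\one_{z<R}$ and $f\one_{z>R}$. By Lemma \ref{L:ims} and \eqref{K}, all terms containing $f\one_{z<R}$ are bounded by $C\|z^{-\alpha}f\|\,\|f\one_{z<R}\|$, which is enough.

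Now let $x=x'+ze_i\in\mathcal Q_i$ and $y=y'+\tilde ze_j\in\mathcal Q_j$ with $z,\tilde z>R$. If $i=j$, then $L(x,y)=0$. If $i\ne j$, the distances $|x-y|$ and $|ze_i-\tilde ze_j|$ are at least $c(z+\tilde z)$ and differ by a bounded amount. Hence
$$
L(x,y)=\frac{c_{n,s}}{|x-y|^{1+\alpha}}=\frac{c_{n,s}}{|ze_i-\tilde ze_j|^{1+\alpha}}+O\big((z+\tilde z)^{-2-\alpha}\big).
$$
After integration over the cross-sections the main term gives $K[\mathsf df\one_{z>R}]$. The remainder is estimated by \eqref{hilb}, and \eqref{LK} follows.

If $f\in C_0^\infty((R,\infty);\mathbb C^m)$, then $F\in\widetilde H^s(\Omega)$, and for large $C_0$ formulae \eqref{ims} and \eqref{LK} give
$$
a[F]-(\Lambda-\varepsilon)\|F\|^2=\sum_{j=1}^m\int(b_j+\varepsilon)|\widehat f_j|^2\,d\kappa-(LF,F)\le\mathfrak q_\varepsilon^+[f].
$$
This proves the left inequality.

For the right one, take $u\in\widetilde H^s(\Omega)$. For $1\le j\le m$ we decompose $\chi_ju=\varphi_jf_j+v_j$ as in Lemma \ref{L:bottom}. For $j=0$ and $j>m$ we put $v_j=\chi_ju$. Then $f\in\mathcal D$, $\|f\|\le\|u\|$, and
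$$
u=F+w,\qquad w=\sum_{j=0}^N\chi_jv_j,\qquad\|w\|^2\le\sum_{j=0}^N\|v_j\|^2.
$$
Let $\gamma>0$ be the least of the numbers $\gamma_j$, $j\le m$, and $\lambda_1(\omega_j)-\Lambda$, $j>m$. The function $v_0$ is supported in $\overline{\B}_R$, and $L$ is compact. So, under finitely many linear conditions on $u$ which do not depend on $\varepsilon$, we have
$$
a[v_0]\ge(\Lambda+\gamma)\|v_0\|^2,\qquad(Lw,w)\le\frac\gamma2\|w\|^2.
$$
For such $u$, formulae \eqref{ims} and \eqref{bottom} yield
\begin{align*}
a[u]-\Lambda\|u\|^2&\ge\sum_{j=1}^m\int\beta_j|\widehat f_j|^2\,d\kappa-(LF,F)-2\|LF\|\,\|w\|+\frac\gamma2\|w\|^2\\
&\ge\sum_{j=1}^m\int\beta_j|\widehat f_j|^2\,d\kappa-(LF,F)-\frac2\gamma\|LF\|^2.
\end{align*}
By \eqref{LK}, $a[u]-(\Lambda-\varepsilon)\|u\|^2\ge\mathfrak q_\varepsilon^-[f]$ if $C_0$ is large enough.
\end{proof}

\begin{theorem}\label{T:fin}
Let either $n\ge3$, or $n=2$ and $s\ge\frac12$. Then in every multi-tube the discrete spectrum of $\A^\Omega$ is finite.
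\end{theorem}

\begin{proof}
The assumption means that $\alpha\ge2$. By \eqref{K},
$$
\mathfrak q_\varepsilon^-[f]\ge\sum_{j=1}^m\Big(\int\beta_j|\widehat f_j|^2\,d\kappa-C\|z^{-\alpha/2}f_j\|^2\Big).
$$
By Lemma \ref{L:red}, it suffices to show that each summand has finite index. An orthonormal system lying in a fixed precompact set has bounded cardinality. So it is enough to check that the set of scalar functions
$$
\mathcal U=\Big\{f\in H^s(\R)\colon f=0\ \text{on}\ (-\infty,1),\ \int\beta_j|\widehat f|^2\,d\kappa\le1\Big\}
$$
is precompact with respect to the norm $\|z^{-\alpha/2}f\|$.

For $f\in\mathcal U$ and $\ell\ge1$ put
$$
g(z)=\frac1\ell\int\limits_{-\infty}^ze^{-(z-\tilde z)/\ell}f(\tilde z)\,d\tilde z.
$$
Then $f=g+\ell g'$, $g=0$ on $(-\infty,1]$, and by Lemma \ref{L:bottom}(a)
$$
\|g';H^s\|\le C,\qquad\|g'\|^2\le S(\ell):=\sup_{\kappa\ne0}\frac{\kappa^2}{(1+\ell^2\kappa^2)\beta_j(\kappa)}<\infty.
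$$
The first bound shows that $\mathcal U$ is precompact in $L_2(1,r)$ for every $r$. The second one and the Hardy inequality $\|g/z\|\le2\|g'\|$ give
$$
\int\limits_r^\infty z^{-\alpha}|f|^2\,dz\le\big(8r^{2-\alpha}+2\ell^2r^{-\alpha}\big)S(\ell).
$$
If $\alpha>2$, the right-hand side tends to zero as $r\to\infty$. If $\alpha=2$, then $S(\ell)\to0$ as $\ell\to\infty$ by Lemma \ref{L:bottom}(a),(b), and we make it small by choosing first $\ell$ and then $r$. In both cases the tails are uniformly small, so $\mathcal U$ is precompact.
\end{proof}

\section{Accumulation of eigenvalues in the plane}\label{s:plane}

In this section $n=2$, $s<\frac12$ and $\alpha=1+2s$. By Lemma \ref{L:bottom}(c), the kinetic energy now has the same homogeneity as the interaction. This leads to the model form
$$
\mathfrak h[g]=\int\limits_\R|\kappa|^\alpha|\widehat g|^2\,d\kappa-c_*K[g],\qquad g\in C_0^\infty(\R_+;\mathbb C^m).
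$$
Let $\theta_{ij}\in[0,\pi]$ be the angle between the directions $e_i$ and $e_j$ of two leading outlets. For $\tau\in\R$ we define the real symmetric $m\times m$ matrix $\mathsf M(\tau)$ by
\begin{equation}\label{matrix}
\begin{aligned}
\mathsf M_{jj}(\tau)&=\cosh\pi\tau,\\
\mathsf M_{ij}(\tau)&=-\cos(\pi s)\ {}_2F_1\Big(1+s+{\rm i}\tau,\,1+s-{\rm i}\tau;\,s+\frac32;\,\cos^2\frac{\theta_{ij}}2\Big),\quad i\ne j,
\end{aligned}
\end{equation}
where ${}_2F_1$ is the Gauss hypergeometric function. We will see that $\det\mathsf M(\tau)$ has as many positive roots as $\mathsf M(0)$ has negative eigenvalues, both counted with multiplicity. Let $\Theta$ be the \textbf{sum of these roots}, with $\Theta=0$ if there are none.

\begin{theorem}\label{T:log}
Let $n=2$ and $s<\frac12$. Then in every multi-tube
\begin{equation}\label{asymp}
\mathcal N(\varepsilon)=\frac{\Theta}{\pi(1+2s)}\,\log\frac1\varepsilon+O(1),\qquad\varepsilon\to+0.
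\end{equation}
In particular, the discrete spectrum of $\A^\Omega$ is finite if and only if the matrix $\mathsf M(0)$ is non-negative definite. Otherwise the eigenvalues below $\Lambda$ satisfy
$$
c\,e^{-\pi(1+2s)k/\Theta}\le\Lambda-\lambda_k(\A^\Omega)\le C\,e^{-\pi(1+2s)k/\Theta},\qquad k\in\mathbb N.
$$
\end{theorem}

The proof requires three lemmas. We use the substitution
\begin{equation}\label{subst}
g(z)=z^s\psi(t),\qquad t=\log z.
\end{equation}
For $0<\nu<1$ let $\partial^\nu$ be the Fourier multiplier $(i\kappa)^\nu$. On $C_0^\infty(\R_+)$ this is the Riemann--Liouville derivative
$$
\partial^\nu g(z)=\frac1{\Gamma(1-\nu)}\int\limits_{-\infty}^z(z-\tilde z)^{-\nu}g'(\tilde z)\,d\tilde z.
$$
This integral operator takes $z_+^q$, ${\rm Re}\,q>0$, to $\frac{\Gamma(1+q)}{\Gamma(1+q-\nu)}z_+^{q-\nu}$. For $p\ge0$, Fourier inversion for $e^{-pt}\psi$ represents $g$ as a superposition of the powers $z^{s+p+i\tau}$. So the Parseval theorem gives
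\begin{equation}\label{mellin}
\|z^{\nu-p-\alpha/2}\partial^\nu g\|^2=\int\limits_\R\Big|\frac{\Gamma(1+s+p+i\tau)}{\Gamma(1+s+p-\nu+i\tau)}\Big|^2\,\big|\widehat{e^{-pt}\psi}(\tau)\big|^2\,d\tau.
\end{equation}
By the Stirling formula, the first factor in the integrand is equivalent to $|\tau|^{2\nu}$ at infinity.

We denote by $\mathcal S^r$ the class of smooth matrix functions on $\R$ which are $O(\langle\tau\rangle^r)$ together with each of their derivatives.

\begin{lemma}\label{L:symbol}
Put $M(\tau)=\pi^{-1}|\Gamma(1+s+i\tau)|^2\,\mathsf M(\tau)$. Under the substitution \eqref{subst},
$$
\mathfrak h[g]=\mathfrak m[\psi]:=\int\limits_\R(M(\tau)\widehat\psi(\tau),\widehat\psi(\tau))\,d\tau.
$$
We have $M\in\mathcal S^\alpha$ and $|\tau|^{-\alpha}M(\tau)\to I$ as $|\tau|\to\infty$. Moreover, $M(\tau)=\widetilde M(\tau^2)$, where $\widetilde M(\sigma)$ is Hermitian and analytic for $\sigma>-1$, and $\widetilde M'(\sigma)$ is positive definite.
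\end{lemma}

\begin{proof}
Formula \eqref{mellin} with $\nu=\frac\alpha2$, $p=0$ gives the diagonal entries, because $|\Gamma(\frac12+i\tau)|^2=\pi/\cosh\pi\tau$. For all $i,j$ put
$$
k_{ij}(t)=(2\cosh t-2\cos\theta_{ij})^{-1-s}.
$$
If $z=e^t$ and $\tilde z=e^{\tilde t}$, then
\begin{equation}\label{change}
|ze_i-\tilde ze_j|^{-1-\alpha}\,dzd\tilde z=e^{-s(t+\tilde t)}k_{ij}(t-\tilde t)\,dtd\tilde t.
\end{equation}
So the off-diagonal entries of the symbol of $\mathfrak h$ equal $-c_*\int_\R k_{ij}(t)\cos\tau t\,dt$. To evaluate them, put $A_l=(1+s)_l/l!$ and use the relations
$$
k_{ij}(t)=\sum_{l\ge0}\frac{A_l\,(2\cos\frac{\theta_{ij}}2)^{2l}}{(2\cosh\frac t2)^{2(1+s+l)}},\qquad\int\limits_\R\frac{\cos\tau t\,dt}{(2\cosh\frac t2)^{2q}}=\frac{|\Gamma(q+{\rm i}\tau)|^2}{\Gamma(2q)}.
$$
Since $(2+2s)_{2l}=4^l(1+s)_l(s+\frac32)_l$, termwise integration gives $M_{ij}(\tau)$. The off-diagonal entries are bounded, and so $|\tau|^{-\alpha}M(\tau)\to I$.

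We claim that for all $i,j$
\begin{equation}\label{levy}
M_{ij}(\tau)=M_{ij}(0)+c_*\int\limits_\R(1-\cos\tau t)\,k_{ij}(t)\,dt.
\end{equation}
For $i\ne j$ this is already proved. For $i=j$ we write $\int|\kappa|^\alpha|\widehat g_j|^2\,d\kappa$ as the double integral \eqref{form}, in dimension one and with $\frac\alpha2$ in place of $s$. The region where one variable is negative contributes a constant multiple of $\|\psi_j\|^2$. In the region $z,\tilde z>0$ we use \eqref{change} and the identity
\begin{multline*}
e^{-s(t+\tilde t)}|e^{st}\psi_j(t)-e^{s\tilde t}\psi_j(\tilde t)|^2\\
=|\psi_j(t)-\psi_j(\tilde t)|^2+(e^{s(t-\tilde t)}-1)|\psi_j(t)|^2+(e^{s(\tilde t-t)}-1)|\psi_j(\tilde t)|^2.
\end{multline*}
We integrate over $|t-\tilde t|>r$ and let $r\to0$. The last two terms again give a constant multiple of $\|\psi_j\|^2$, since $(\cosh st-1)k_{jj}(t)$ is integrable. By the Parseval theorem, the first term produces the integral in \eqref{levy}, and the claim follows.

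The functions $t^lk_{ij}(t)$, $l\ge2$, are integrable. So \eqref{levy} shows that $M'(\tau)=O(|\tau|)$ and that higher derivatives are bounded. Hence $M\in\mathcal S^\alpha$.

Finally, regard $e_j$ as complex numbers of modulus one. Then for $t\ne0$
$$
k_{ij}(t)=\frac{e^{-(1+s)|t|}}{|1-e^{-|t|}e_i\overline{e_j}|^{2+2s}}=\sum_{p,q\ge0}A_pA_q\,e_i^{p-q}\,\overline{e_j^{p-q}}\,e^{-r_{pq}|t|},\qquad r_{pq}=1+s+p+q.
$$
The series for $i=j$ has positive terms and majorizes the others. Therefore we may integrate termwise in \eqref{levy} and obtain $M(\tau)=\widetilde M(\tau^2)$ with
$$
\widetilde M(\sigma)=M(0)+c_*\sum_{p,q\ge0}\frac{2A_pA_q\,\sigma}{r_{pq}(r_{pq}^2+\sigma)}\ \mathbf e_{p-q}\mathbf e_{p-q}^*,\qquad\mathbf e_l=(e_1^l,\dots,e_m^l)^\top.
$$
This series converges absolutely for $\sigma>0$, and hence locally uniformly for ${\rm Re}\,\sigma>-1$. Its scalar coefficients have positive derivatives for $\sigma>-1$. The numbers $e_j$ are distinct, so the Vandermonde vectors $\mathbf e_0,\dots,\mathbf e_{m-1}$ span $\mathbb C^m$. Thus $\widetilde M'(\sigma)>0$.
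\end{proof}

By the theorem on analytic families quoted in Section \ref{s:straight},
$$
\widetilde M(\sigma)=U(\sigma)^*\diag(\mu_1(\sigma),\dots,\mu_m(\sigma))\,U(\sigma)
$$
with analytic $\mu_k$ and analytic unitary $U$. By Lemma \ref{L:symbol}, $\mu_k'>0$ and $\mu_k(+\infty)=+\infty$. If $\mu_k(0)\le0$, let $\sigma_k\ge0$ be the unique zero of $\mu_k$, which is simple. If $\mu_k(0)>0$, put $\sigma_k=-1$. The positive roots of $\det\mathsf M$ are the numbers $\sqrt{\sigma_k}$ with $\mu_k(0)<0$. This justifies the statement made before Theorem \ref{T:log}, and
\begin{equation}\label{Theta}
\Theta=\sum_{\sigma_k>0}\sqrt{\sigma_k}.
\end{equation}
We put $\sigma_*=\max\{0,\sigma_1,\dots,\sigma_m\}$. The next lemma turns $\mathfrak m$ into a differential form.

\begin{lemma}\label{L:factor}
There is an invertible matrix function $Y\in\mathcal S^{\alpha/2-1}$ with $Y^{-1}\in\mathcal S^{1-\alpha/2}$ such that
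$$
\mathfrak m[\psi]=\mathfrak p[Y(D)\psi],\qquad\text{where}\quad\mathfrak p[y]=\sum_{k=1}^m\int\limits_\R\big(|y_k'|^2-\sigma_k|y_k|^2\big)\,dt.
$$
\end{lemma}

\begin{proof}
We need $M=Y^*\Pi Y$ with $\Pi(\tau)=\diag(\tau^2-\sigma_k)$. The ratios $\mu_k(\tau^2)/(\tau^2-\sigma_k)$ are smooth and positive on $\R$. So
$$
Y_0(\tau)=\diag\bigg(\sqrt{\frac{\mu_k(\tau^2)}{\tau^2-\sigma_k}}\bigg)\,U(\tau^2)
$$
is a smooth invertible solution, and it remains to correct it at infinity. For $\tau^2>\sigma_*$ the matrices $\Pi$ and $M$ are positive, and $Y_0=\Pi^{-1/2}U(\tau^2)M^{1/2}$. In this expression we replace $U(\tau^2)$ by $U(\varsigma(\tau^2))$, where $\varsigma$ is smooth and non-decreasing, $\varsigma(\sigma)=\sigma$ for $\sigma\le\sigma_*+1$, and $\varsigma$ is constant for large $\sigma$. The resulting function $Y$ still satisfies $Y^*\Pi Y=M$.

For large $|\tau|$ the matrix $|\tau|^{-\alpha}M(\tau)$ is close to $I$ and has bounded derivatives. The same is then true for its powers $\pm\frac12$. This gives the bounds for $Y$ and $Y^{-1}$.
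\end{proof}

Now fix positive constants $C_1$, $c_1$, $t_0$. For large $T$ we consider the following forms on $\mathbb C^m$-valued functions:
\begin{align*}
\mathfrak m_T^+[\psi]&=\mathfrak m[\psi]+C_1\int\big(e^{-t}+e^{\alpha(t-T)}\big)|\psi|^2\,dt,&&\psi\in C_0^\infty(t_0,T),\\
\mathfrak m_T^-[\psi]&=\mathfrak m[\psi]-C_1\|e^{-\delta t/2}\psi;H^{1/2}\|^2+c_1\int e^{\alpha(t-T)}|\psi|^2\,dt,&&\psi\in C_0^\infty(0,\infty).
\end{align*}

\begin{lemma}\label{L:count}
There is $C$, independent of $T$, such that
$$
\ind\mathfrak m_T^+\ge\frac{\Theta T}\pi-C,\qquad\ind\mathfrak m_T^-\le\frac{\Theta T}\pi+C.
$$
\end{lemma}

\begin{proof}
All constants below are independent of $T$.

\emph{Step 1: weighted norms.} We call a positive function $\varrho$ a weight if $\varrho(t)\le\varrho(\tilde t)(1+|t-\tilde t|)^4$ for all $t,\tilde t$. Let $\wp_l=\wp(\cdot-l)$, $l\in\mathbb Z$, be a partition of unity with $\wp\in C_0^\infty(-1,1)$. Put
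$$
\|y\|_{p,\varrho}^2=\sum_l\varrho(l)^2\|\wp_ly;H^p\|^2.
$$
The quantities $\|y\|_{0,\varrho}^2$ and $\|y\|_{1,\varrho}^2$ are equivalent to $\int\varrho^2|y|^2$ and $\int\varrho^2(|y'|^2+|y|^2)$, uniformly in $\varrho$. Also, $\|y\|_{p,\varrho}\le\|y\|_{0,\varrho}^{1-p}\|y\|_{1,\varrho}^p$ for $0<p<1$. For $X\in\mathcal S^r$ we have
\begin{equation}\label{psido}
\|X(D)y\|_{p,\varrho}\le C(X,p)\,\|y\|_{p+r,\varrho}.
\end{equation}
To see this, let $\wp_*\in C_0^\infty(\R)$ be equal to one on $[-3,3]$. The function $\wp_kX(D)\wp_ly$ does not change if the convolution kernel of $X(D)$ is multiplied by $\wp_*(\cdot-k+l)$. The new kernel has the symbol
$$
(2\pi)^{-1/2}\int X(\tau-\tilde\tau)\,e^{-i(k-l)\tilde\tau}\,\widehat{\wp_*}(\tilde\tau)\,d\tilde\tau=O\big(\langle k-l\rangle^{-6}\langle\tau\rangle^r\big),
$$
as integration by parts shows. Thus $\|\wp_kX(D)\wp_ly;H^p\|\le C\langle k-l\rangle^{-6}\|\wp_ly;H^{p+r}\|$, and the Young inequality for sequences gives \eqref{psido}.

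We use the weights
$$
\rho(t)=\big(1+\dist(t,\{0,T\})\big)^{-2},\qquad1/\rho,\qquad\rho_1,\qquad\rho_2.
$$
Here $\rho_1=\rho_2=\rho$ on $[0,T]$, while $\rho_1=1$ and $\rho_2=1/\rho$ outside $[0,T]$.

\emph{Step 2: Sturm--Liouville forms.} Fix $\sigma\in\R$, $l\ge0$, $A\ge-\frac12$ and $A'\in\R$. We claim that the form
\begin{equation}\label{SL}
\int\limits_{-l}^{T+l}\big((1+A\rho^2)|y'|^2-(\sigma+A'\rho^2)|y|^2\big)\,dt
\end{equation}
has index $\pi^{-1}T\sqrt{\max\{\sigma,0\}}+O(1)$, both on $H^1$ and on $C_0^\infty$.

Let $\sigma>0$. By the Sturm oscillation theorem, the index differs by a bounded amount from the number of zeros of a non-trivial real solution $y$ of the Euler equation. The Pr\"ufer angle, defined by $\tan\vartheta=\sqrt\sigma\,y/((1+A\rho^2)y')$, satisfies
$$
\vartheta'=\frac{\sqrt\sigma}{1+A\rho^2}\cos^2\vartheta+\frac{\sigma+A'\rho^2}{\sqrt\sigma}\sin^2\vartheta=\sqrt\sigma+O(\rho^2).
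$$
Since $\int_\R\rho^2\,dt\le C$, the claim follows.

Let $\sigma\le0$. Take $l'>0$ with $(1+l')^2\ge8|A'|$ and impose the two conditions $y(l')=y(T-l')=0$. By the Hardy inequality, the integrals over $(l',T/2)$ and $(T/2,T-l')$ are non-negative. The two remaining intervals have fixed length and contribute a bounded index.

\emph{Step 3: the form $\mathfrak m_T^-$.} Let $\psi\in C_0^\infty(0,\infty)$ and $y=Y(D)\psi$. By the triangle and Cauchy--Schwarz inequalities,
$$
\|e^{-\delta t/2}\psi;H^{1/2}\|\le C\sum_{l\ge0}e^{-\delta l/2}\|\wp_l\psi;H^{1/2}\|\le C\|\psi\|_{1/2,\rho}.
$$
Since $Y\in\mathcal S^0$, estimate \eqref{psido} gives $\|\rho_1y\|\le C\|\rho_1\psi\|$. For every $c>0$ we have $\rho_1^2\le c\,e^{\alpha(t-T)}+C(c)\rho^2$ on $\R_+$. Therefore
$$
(\sigma_*+1)\int\limits_{\R\setminus[0,T]}|y|^2\,dt\le c_1\int e^{\alpha(t-T)}|\psi|^2\,dt+C\|\psi\|_{1/2,\rho}^2.
$$
Estimate \eqref{psido} for $Y^{-1}$ gives $\|\psi\|_{1/2,\rho}\le C\|y\|_{1-s,\rho}$. Combining these bounds with Lemma \ref{L:factor} and the interpolation inequality, we obtain
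$$
\mathfrak m_T^-[\psi]\ge\mathfrak p[y]+(\sigma_*+1)\int\limits_{\R\setminus[0,T]}|y|^2\,dt-\int\limits_\R\rho^2\Big(\frac12|y'|^2+C_2|y|^2\Big)dt.
$$
If $(1+l)^4\ge C_2$, the total integrand on the right is non-negative outside $(-l,T+l)$. We drop this part. What remains is the orthogonal sum of the forms \eqref{SL} with $\sigma=\sigma_k$, $A=-\frac12$, $A'=C_2$. Step 2 and \eqref{Theta} give the required upper bound.

\emph{Step 4: the form $\mathfrak m_T^+$.} Let $\zeta\in C_0^\infty(t_0,T)$ be a cutoff function equal to one on $[t_0+1,T-1]$, with derivatives bounded uniformly in $T$. Given $y\in C_0^\infty(0,T)$, put
$$
\widetilde\psi=Y^{-1}(D)y,\qquad\psi=\zeta\widetilde\psi,\qquad\tilde y=y-Y(D)\psi=Y(D)\big((1-\zeta)\widetilde\psi\big).
$$
In the unit neighborhood of $\supp(1-\zeta)$ we have $1/\rho\le C\rho_2$, while $\rho_2=\rho$ on $\supp y$. So \eqref{psido} yields
$$
\|\tilde y\|_{1,1/\rho}\le C\|(1-\zeta)\widetilde\psi\|_{\alpha/2,1/\rho}\le C\|\widetilde\psi\|_{\alpha/2,\rho_2}\le C\|y\|_{1,\rho_2}\le C\|y\|_{1,\rho}.
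$$
Consequently,
$$
\mathfrak m[\psi]=\mathfrak p[y-\tilde y]\le\mathfrak p[y]+C\|y\|_{1,\rho}\|\tilde y\|_{1,1/\rho}+C\|\tilde y\|_{1,1/\rho}^2\le\mathfrak p[y]+C\|y\|_{1,\rho}^2.
$$
Further, $e^{-t}+e^{\alpha(t-T)}\le C\rho^2$ on $[0,T]$, and $\|\rho\psi\|\le C\|y\|_{1,\rho}$ by \eqref{psido}. Thus
$$
\mathfrak m_T^+[\psi]\le\mathfrak p[y]+C_3\int\limits_0^T\rho^2\big(|y'|^2+|y|^2\big)\,dt.
$$
The right-hand side is the orthogonal sum of the forms \eqref{SL} with $\sigma=\sigma_k$, $l=0$, $A=-A'=C_3$. Step 2 gives the lower bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:log}]
Define $T$ by $\varepsilon=e^{-\alpha T}$, and let $t_0=\log R$. By Lemmas \ref{L:red} and \ref{L:count}, formula \eqref{asymp} will follow from the inequalities
\begin{equation}\label{two}
\ind\mathfrak q_\varepsilon^+\ge\ind\mathfrak m_T^+,\qquad\ind\mathfrak q_\varepsilon^-\le\ind\mathfrak m_T^-,
\end{equation}
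with some $C_1$, $c_1$ independent of $\varepsilon$. Throughout, $g$ and $\psi$ are related by \eqref{subst}, so that
$$
\varepsilon\|g\|^2=\int e^{\alpha(t-T)}|\psi|^2\,dt,\qquad\|z^{-\frac{\alpha+1}2}g\|^2=\int e^{-t}|\psi|^2\,dt.
$$

Given $\psi\in C_0^\infty(t_0,T)$, put $f=c_*^{1/2}\mathsf d^{-1}g$. Lemmas \ref{L:bottom}(c) and \ref{L:symbol} show that $\mathfrak q_\varepsilon^+[f]\le\mathfrak m_T^+[\psi]$ for large $C_1$. This proves the first inequality in \eqref{two}.

For the second one we have to compensate the factor $1+C|\kappa|^\delta+C|\kappa|$ in Lemma \ref{L:bottom}(c) without losing the condition on the support. To this end we use the multiplier
$$
X(\kappa)=1+\ell\,(i\kappa)^\delta+\ell\,(i\kappa)^{1/2}.
$$
It is holomorphic in the lower half-plane. Since $\delta\le\frac12$, in the closure of this half-plane
$$
{\rm Re}\,X(\kappa)\ge1+\frac\ell{\sqrt2}\big(|\kappa|^\delta+|\kappa|^{1/2}\big).
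$$
We fix $\ell$ so large that for real $\kappa$
\begin{equation}\label{filter}
\beta_j(\kappa)|X(\kappa)|^2\ge c_*^{-1}d_j^2|\kappa|^\alpha,\qquad j=1,\dots,m.
\end{equation}
The operator $X(D)$ is an isomorphism of $H^{\alpha/2}(\R)$ onto $H^s(\R)$. It preserves vanishing on $(-\infty,1)$, and by the Paley--Wiener theorem so does its inverse. Hence the functions
$$
f=c_*^{1/2}\mathsf d^{-1}h,\qquad h=X(D)g=g+\ell\,\partial^\delta g+\ell\,\partial^{1/2}g,\qquad g\in C_0^\infty((1,\infty);\mathbb C^m),
$$
form a dense subspace of $\mathcal D$. The form $\mathfrak q_\varepsilon^-$ is continuous on $\mathcal D$, so its index can be computed on this subspace.

Denote $\mathcal E=\|e^{-\delta t/2}\psi;H^{1/2}\|$. We apply \eqref{mellin} with $p=\frac\delta2$ and $\nu=\delta,\frac12$. Since all functions are supported in $\{z\ge1\}$, we get
$$
\|z^{-\frac{\alpha-\delta}2}(h-g)\|\le C\mathcal E,\qquad\|z^{-\frac{\alpha+\delta}2}g\|\le\mathcal E,\qquad\|z^{-\frac{\alpha+\delta}2}h\|\le C\mathcal E.
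$$
In particular, $\|z^{-\frac{\alpha+1}2}f\|\le C\mathcal E$. By \eqref{K},
$$
\big|K[h]-K[g]\big|=\big|{\rm Re}\,K[h-g,h+g]\big|\le C\mathcal E^2.
$$
Also, $K[\mathsf df]=c_*K[h]$, and $\|h\|\ge\|g\|$ because $|X|\ge1$. Together with \eqref{filter} and Lemma \ref{L:symbol}, this gives
$$
\mathfrak q_\varepsilon^-[f]\ge\mathfrak h[g]-C_1\mathcal E^2+c_1\varepsilon\|g\|^2=\mathfrak m_T^-[\psi]
$$
for large $C_1$ and small $c_1$. So \eqref{two} and \eqref{asymp} are proved.

By \eqref{Theta}, $\Theta=0$ exactly when $\mathsf M(0)\ge0$, and then $\mathcal N$ is bounded. If $\Theta>0$, the numbers $\varepsilon_k=\Lambda-\lambda_k(\A^\Omega)$ satisfy $\mathcal N(\varepsilon_k)<k\le\mathcal N(\varepsilon_k/2)$, and the two-sided estimate follows from \eqref{asymp}.
\end{proof}

The function $x\mapsto{}_2F_1(1+s,1+s;s+\frac32;x)$ increases from $1$ to $+\infty$ on $[0,1)$. Hence the equation
$$
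\cos(\pi s)\ {}_2F_1\Big(1+s,\,1+s;\,s+\frac32;\,\cos^2\frac\theta2\Big)=1
$$
has a unique root $\theta_*(s)\in(0,\pi)$.

\begin{corollary}\label{C:angle}
Let $n=2$ and $s<\frac12$.
\begin{itemize}
\item[\rm1.] If there is one leading outlet, the discrete spectrum is finite.
\item[\rm2.] If there are two leading outlets, making an angle $\theta\in(0,\pi]$, the discrete spectrum is finite for $\theta\ge\theta_*(s)$ and infinite for $\theta<\theta_*(s)$. In the latter case $\Theta$ is the unique positive root of
$$
\cosh\pi\tau=\cos(\pi s)\ {}_2F_1\Big(1+s+i\tau,\,1+s-i\tau;\,s+\frac32;\,\cos^2\frac\theta2\Big).
$$
\item[\rm3.] If there are $m\ge3$ leading outlets and $(m-1)\cos\pi s\ge1$, the discrete spectrum is infinite, whatever their directions are.
\end{itemize}
\end{corollary}

\begin{proof}
The first two assertions follow from \eqref{matrix}, where the hypergeometric series has positive coefficients. For $m\ge3$ we have $\mathsf M_{ij}(0)\le-\cos\pi s$ for $i\ne j$, with strict inequality for a pair of non-opposite directions. So the sum of all entries of $\mathsf M(0)$ is negative.
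\end{proof}

\begin{remark}
For $s=\frac14$ and $\theta=\frac\pi2$, the first two terms of the series give ${}_2F_1(\frac54,\frac54;\frac74;\frac12)>\frac{81}{56}>\sqrt2$. So the L-shaped strip has infinitely many eigenvalues below the threshold. The same holds for every junction of three equal strips with distinct directions if $s\le\frac13$. On the other hand, Theorem \ref{T:fin} and Corollary \ref{C:angle} with $\theta=\pi$ show that the discrete spectrum of a locally widened tube, which is non-empty by \cite{BN}, is finite for all $n$ and $s$.
\end{remark}

\begin{remark}
Since $\mathcal N$ takes integer values, the order of the remainder in \eqref{asymp} cannot be improved when $\Theta>0$. We do not obtain an asymptotic formula for individual eigenvalues beyond the two-sided estimate. Nor do we decide when embedded eigenvalues accumulate at the points of $\mathcal T$.
\end{remark}

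\end{document}
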